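# Anti-Factor Parameterized by Half-Induced Matchings: Tight Bounds for Representative Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** In AntiFactor, each vertex $v$ of a graph has a set $X_v$ of forbidden degrees, and we seek a subgraph that avoids all of them. Marx, Sankar, and Schepper proposed that the size $h(X_v)$ of the largest *half-induced matching* governs the cost of dynamic programming for this problem. For a bag of $k$ vertices with a common set $X$, they conjectured representative sets of size $h(X)^{k+o(k)}$.

We determine the worst-case size, up to a constant factor in the exponent, in terms of the average $\ell$ of $h(X_v)$ over the bag. It is $k^{\Theta(\ell k)}$ for all $k\ge2$ and $\ell\ge4$. The same bound describes the running time. Given a tree decomposition, the weighted problem can be solved, and the solutions can be counted approximately, in time $k^{O(\ell k)}n^{O(1)}$. Time $2^{o(k\log k)}n^{O(1)}$ is impossible even for $\ell=4$, unless FPT = W[1].

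The lower bounds come from an interaction between different vertices: one additional vertex can make each of many vertices with $h\le3$ arbitrarily expensive. Hence no bound of the form $\prod_v f(h(X_v))$ holds, for any function $f$. The construction also disproves the conjecture by an exponential margin. Whether a constant bound on $h$ at *every* vertex gives single-exponential representative sets remains open. We show that matrix rank cannot prove this.

## 1 Introduction

Many dynamic programs on tree decompositions become faster when they discard partial solutions that other partial solutions can replace. The tool for this is the *representative set* [15, 8]. How much can be discarded depends on the compatibility relation between partial solutions and their extensions. Degree constraints are a natural setting in which to study this dependence.

**Definition 1.1 (AntiFactor).** The input is a simple $n$-vertex graph $G$ with a finite set $X_v\subseteq\mathbb N=\{0,1,\dots\}$ for each vertex $v$. A solution is a set of edges in which no vertex $v$ has its degree in $X_v$. In $X$-AntiFactor, every vertex has the same fixed set $X$.

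Consider a bag whose vertices have the sets $X_1,\dots,X_k$. Vectors $a,b\in\mathbb N^k$ are *compatible*, written $a\sim b$, if $a_i+b_i\notin X_i$ for all $i$. A subset $S'\subseteq S$ *represents* $S\subseteq\mathbb N^k$ if every $b$ that is compatible with a member of $S$ is also compatible with a member of $S'$. Let $\operatorname{rep}(X_1,\dots,X_k)$ be the least $R$ such that every finite $S$ has a representative subset of size at most $R$.

Marx, Sankar, and Schepper [14] proved that $\operatorname{rep}(X_1,\dots,X_k)\le(x+1)^k$ if all sets have at most $x$ elements. Their lower bounds use the following structure.

**Definition 1.2 (Half-Induced Matching [14]).** A *half-induced matching* of size $m$ for $X$ consists of $a_1,\dots,a_m,b_1,\dots,b_m\in\mathbb N$ such that $a_i+b_i\notin X$ for all $i$, and $a_i+b_j\in X$ for all $i<j$. Let $h(X)$ be the largest size of such a matching.

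The $a_i$ are necessarily distinct, and so are the $b_i$. Thus $1\le h(X)\le|X|+1$, but $h(X)$ can be far smaller than $|X|$. Recall that $X$ is a *Sidon set* if every sum of two of its elements determines the two summands. Every Sidon set has $h(X)\le3$, since a matching of size four would give
$$(a_1+b_3)+(a_2+b_4)=(a_1+b_4)+(a_2+b_3).$$

Conjecture 4.5 of [14] asserts that $k$ copies of $X$ have representative sets of size $h(X)^{k+o(k)}$. Its authors suggested that half-induced matchings could explain the size of representative sets for other problems as well.

Groenland, Mannens, Nederlof, Piecyk, and Rzążewski [9] studied this question for graph homomorphisms. For $k$ copies of any relation with half-induced matchings of size at most $\ell$, they computed representative sets of size $k^{O(\ell k)}$. Using random matrices, they also showed that the true exponential growth rate for general relations can be much larger than $\ell$. These results leave open whether $k$ must appear in the base, or whether each vertex just contributes a factor that depends on its own relation.

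**Our Results.** We show that $k$ must appear in the base when the half-induced matchings are bounded in total over the bag.

**Theorem 1.3.** There is a constant $c>0$ such that, for all integers $k\ge2$ and $\ell\ge4$,
$$k^{c\ell k}\ \le\ \max\Big\{\operatorname{rep}(X_1,\dots,X_k)\ :\ \sum_{i=1}^k h(X_i)\le\ell k\Big\}\ \le\ k^{\ell k}.$$
For $\ell=4$ and large $k$, the lower bound is attained by $k-1$ copies of a Sidon set and one set $Y$ with $h(Y)=O(\sqrt k\log k)$.

The lower bound is the main contribution. The upper bound adapts the arguments of [15, 9] to unequal sets and to weights, and it gives the following algorithm. For an instance with a given tree decomposition, let $k\ge2$ be the largest bag size and let
$$H=\max_{\text{bag }B}\ \sum_{v\in B}h(X_v).$$

**Theorem 1.4.** Given a tree decomposition and integer edge weights, one can find the maximum weight of a solution of AntiFactor, or report that there is no solution, in time $k^{O(H)}$ times a polynomial in the input size.

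We prove that this running time is optimal. Refutations of ETH and SETH were announced in October 2026 (see [12]), so we use their pathwidth versions. These concern 3-SAT formulas $\varphi$ given with a path decomposition of width $p$ of the primal graph.

- The *pw-ETH* [12] excludes time $2^{o(p)}|\varphi|^{O(1)}$. Lampis and Vasilakis [12] show that it is equivalent to XNLP $\not\subseteq$ FPT. In particular, it follows from FPT $\ne$ W[1].
- The *pw-SETH* [11] excludes time $(2-\epsilon)^p|\varphi|^{O(1)}$ for every $\epsilon>0$.

In the lower bounds, $n^{O(1)}$ stands for any polynomial in the input size.

**Theorem 1.5.** Consider AntiFactor with a given path decomposition.

1. Unless pw-ETH fails, there is no $2^{o(k\log k)}n^{O(1)}$ time algorithm. This holds even if $H\le4k$ and all but $O(\sqrt k)$ vertices of each bag have Sidon sets.
2. Fix any integer $\ell\ge4$. Unless pw-SETH fails, there is no $k^{\ell k/800}n^{O(1)}$ time algorithm for instances with $H\le\ell k$.

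The table sizes in [14] are products with one factor per vertex, namely $\max X+2$ or $x+1$. No bound of this kind exists for half-induced matchings, however large the factors are allowed to be.

**Theorem 1.6.** Let $f\colon\mathbb N\to[1,\infty)$ be any function. There are finite sets with
$$\operatorname{rep}(X_1,\dots,X_k)>\prod_{i=1}^k f(h(X_i)).$$
Moreover, unless pw-SETH fails, AntiFactor cannot be solved in time $\big(\max_B\prod_{v\in B}f(h(X_v))\big)\cdot n^{O(1)}$, where $B$ ranges over the bags of a given path decomposition.

When all vertices have the same set, the construction disproves the conjecture of [14].

**Theorem 1.7.** For every sufficiently large $\ell$, there is a finite set $X$ with $h(X)\le\ell$ such that $k$ copies of $X$ satisfy $\operatorname{rep}(X,\dots,X)\ge2^{\ell k/2000}$ for all $k\ge2$. Unless pw-SETH fails, $X$-AntiFactor has no $2^{\ell k/2000}n^{O(1)}$ time algorithm on path decompositions.

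We do not obtain a tight bound for each fixed $X$. If $h(X_i)\le\ell$ is required for *every* $i$, the worst-case size lies between $2^{\Omega(\ell k)}$ and $2^{O(\ell k\log k)}$. The question of [9] whether it is at most $f(\ell)^k$ remains open.

The standard way to prove a single-exponential bound is to find a matrix of small rank whose nonzero entries are exactly the compatible pairs. Groenland et al. showed that this rank is not bounded in terms of $h$ for one copy of a general relation. We rule out the approach for all powers at once.

**Theorem 1.8.** There are arbitrarily large finite sets $X$ with $h(X)\le183$ that have the following property. For every $k$ and every field, each matrix whose nonzero entries are exactly the compatible pairs for $k$ copies of $X$ has rank at least $|X|^{0.03k}$.

**Counting Problems.** Exact counting is #W[1]-hard parameterized by pathwidth, even with one forbidden degree per vertex [14]. That paper also raises the question of approximate counting, which turns out to be fixed-parameter tractable.

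**Theorem 1.9.** Given a tree decomposition and $0<\epsilon\le1$, the number of solutions can be approximated within a factor of $1\pm\epsilon$, with probability at least $4/5$, in time $k^{O(H)}(n/\epsilon)^{O(1)}$. If all sets have at most $x$ elements, time $(x+1)^{O(k)}(n/\epsilon)^{O(1)}$ also suffices.

**Techniques.** The lower bounds adapt the method of Alon and Rödl [1] for multicolor Ramsey numbers, in which random blow-ups of a pseudorandom graph form all color classes but one. We give each partial solution many random non-incident point–hyperplane pairs. Incidences then rule out most of the unwanted combinations of partial solutions and extensions. The remaining combinations contain no large biclique, and the bound on the biclique size does not depend on the number of coordinates. One further vertex with small half-induced matchings can therefore rule out all of them.

The counting algorithm uses importance sampling in the style of Benczúr and Karger [3] and of Langberg and Schulman [13]. Brakensiek and Guruswami [4] relate sparsification to the same triangular patterns. Arenas et al. [2] use sampling inside a dynamic program to count the words accepted by an automaton.

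**Organization.** Section 2 derives the algorithms from two lemmas that are proved in Section 3. Section 4 contains the construction and proves Theorem 1.3. Section 5 proves Theorems 1.5–1.7, and Section 6 proves Theorem 1.8. We write $\log$ for the binary logarithm.

## 2 Algorithms

We use nice tree decompositions with introduce edge nodes and with empty bags at the root and the leaves [5]. Converting to this form increases neither $k$ nor $H$. Let $T$ be the number of nodes, which we may assume to be polynomial in $n$.

**Definition 2.1 (Max-Representation).** Let $S\subseteq[0,n]^r$ have weights $W\colon S\to\mathbb Q$. A subset $S'$ *max-represents* $S$ if, for all $b\in[0,n]^r$ and $a\in S$ with $a\sim b$, there is an $a'\in S'$ with $a'\sim b$ and $W(a')\ge W(a)$.

**Lemma 2.2.** Let $k\ge2$, $1\le r\le k$, and $\sum_{i=1}^r h(X_i)\le H$. A max-representative subset of size at most $k^H$ can be computed with $k^H|S|(nk)^{O(1)}$ operations and weight comparisons.

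**Lemma 2.3.** If $|X_i|\le x$ for all $i\in[r]$, a max-representative subset of size at most $(x+1)^r$ can be computed in time polynomial in $(x+1)^r$ and the input size.

**Dynamic Program.** We work over a semiring $(\oplus,\otimes)$. For optimization, it is $(\max,+)$ with the given edge weights. For counting, it is $(+,\cdot)$ with all edge weights equal to one.

The table of a node assigns a value to each degree vector on its bag. We store only the entries that differ from the zero of the semiring.

- **Leaf Node.** The empty vector gets the unit of the semiring.
- **Introduce Vertex Node.** Append a coordinate with value $0$ to each vector.
- **Introduce Edge Node.** Keep each entry. Also add a copy in which the degrees of both endpoints are increased by one and the value is multiplied by the weight of the edge.
- **Forget Node.** Remove the entries in which the forgotten vertex has a forbidden degree, and delete its coordinate.
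- **Join Node.** For each pair of entries from the two children, add the vectors and multiply the values.

Entries with the same vector are combined by $\oplus$. The value at the root is the maximum weight or the number of solutions, respectively.

Both algorithms process the nodes bottom-up and shrink each table immediately after computing it. A table is *pending* if it has been computed but its parent has not been processed. The *current answer* is the value that the root would get if we continued from the pending tables without further shrinking. For a table $W$, write
$$W\langle b\rangle=\bigoplus_{a\sim b}W(a).$$

**Claim 2.4.** Let $W$ be a pending table with bag $B$. The current answer equals
$$\bigoplus_{b\in[0,n]^B}\gamma(b)\otimes W\langle b\rangle,$$
where the coefficients $\gamma(b)$ do not depend on $W$. For counting, they are nonnegative.

*Proof.* Expand the recurrences. A term of the current answer chooses one entry from each pending table and a subset of the edges that have not yet been introduced. It contributes the product of the chosen values and weights, provided that all vertices that have not yet been forgotten get allowed degrees.

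Fix all choices except the entry $a$ of $W$. These choices contribute a degree vector $b\in[0,n]^B$ to $B$. The only constraints that involve $a$ are those of the vertices in $B$, and they say that $a\sim b$. Grouping the terms by $b$ proves the claim. ∎

### 2.1 The Optimization Version

*Proof of Theorem 1.4.* Restrict each table with a nonempty bag to a max-representative subset, using Lemma 2.2. This changes none of the values $W\langle b\rangle$. By Claim 2.4, the current answer never changes. Before shrinking, a table has at most $k^{2H}$ entries, which gives the running time. ∎

### 2.2 Approximate Counting

*Proof of Theorem 1.9.* Let $R$ be the size bound from Lemma 2.2 or Lemma 2.3, and set $\lambda=\lceil20T/\epsilon^2\rceil$.

We shrink a table $W$ with support $S$ as follows. For $j=1,2,\dots$, compute a max-representative subset $S_j$ of $S\setminus(S_1\cup\dots\cup S_{j-1})$, until this subset is empty. Any remaining vectors are compatible with no $b$, and we discard them. Keep each $a\in S_j$ independently with probability $p_j=\min\{1,\lambda/j\}$. If $a$ is kept, its new value is $W'(a)=W(a)/p_j$.

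Fix $b$. Then $\mathbb E\,W'\langle b\rangle=W\langle b\rangle$. If $a\in S_j$ and $a\sim b$, each of $S_1,\dots,S_j$ contains a vector of value at least $W(a)$ that is compatible with $b$. Hence $jW(a)\le W\langle b\rangle$, and
$$\operatorname{Var}W'\langle b\rangle\ \le\ \sum_j\ \sum_{a\in S_j,\ a\sim b}\frac{jW(a)^2}{\lambda}\ \le\ \frac{W\langle b\rangle^2}{\lambda}.$$

Let $A_i$ be the current answer after $i$ tables have been shrunk, so $A_0$ is the number of solutions. Condition on the first $i-1$ steps. By Claim 2.4 and the triangle inequality for standard deviations, $A_i$ has mean $A_{i-1}$ and standard deviation at most $A_{i-1}/\sqrt\lambda$. It follows that $\mathbb E A_T=A_0$ and
$$\mathbb E A_T^2\le(1+1/\lambda)^TA_0^2\le(1+\epsilon^2/10)A_0^2.$$
By Chebyshev's inequality, $|A_T-A_0|>\epsilon A_0$ has probability at most $1/10$.

Since $|S|\le(n+1)^k$, a shrunk table has expected size at most $R\lambda(1+k\ln(n+1))$. We abort if any shrunk table exceeds $10T$ times this bound. By Markov's inequality, this has probability at most $1/10$. All values are rationals whose denominators divide $\lambda^T$, and they have polynomial bit length. The running time is therefore $R^{O(1)}(n/\epsilon)^{O(1)}$. ∎

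## 3 Computing Representative Sets

### 3.1 Bounded Half-Induced Matchings

We use a search tree in the manner of Monien [15]. As in [9], half-induced matchings bound its depth.

*Proof of Lemma 2.2.* Each node of the tree is a box $C_1\times\dots\times C_r$, and the root is $[0,n]^r$. At a node, find a heaviest $a\in S$ that is compatible with at least one vector in the box. This condition can be checked one coordinate at a time.

If there is no such $a$, the node is a leaf. Otherwise the node *selects* $a$, and we add $a$ to $S'$. For each $i\in[r]$, we then create a child in which $C_i$ is replaced by
$$\{\beta\in C_i: a_i+\beta\in X_i\}.$$

**Size.** Consider the path from the root to a selecting node, and suppose that coordinate $i$ is replaced $m$ times along it. Take the $m$ nodes at which these replacements are made, followed by the last node of the path. Let $\alpha_1,\dots,\alpha_{m+1}$ be the $i$th coordinates of the vectors that they select.

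At the $j$th of these nodes, the current set $C_i$ contains some $\beta_j$ with $\alpha_j+\beta_j\notin X_i$. The replacements ensure that $\alpha_j+\beta_{j'}\in X_i$ for $j<j'$. Thus $m+1\le h(X_i)$.

Every selecting node therefore has depth at most $H-1$. There are at most $1+k+\dots+k^{H-1}\le k^H$ such nodes, which also gives the running time.

**Correctness.** Suppose that $a^*\in S$ and $a^*\sim b$. A node whose box contains $b$ selects a vector $a$ with $W(a)\ge W(a^*)$. If $a\not\sim b$, then $b$ lies in the box of a child. Starting from the root, we eventually reach a node with $a\sim b$. ∎

### 3.2 Bounded List Size

The following is the linear-algebraic method of [14], with the usual greedy choice to handle weights [8].

*Proof of Lemma 2.3.* Let $\phi(a)$ be the vector of all monomials $\prod_i a_i^{e_i}$ with $e\in[0,x]^r$. Process $S$ in order of decreasing weight. Keep $a$ if $\phi(a)$ lies outside the rational span of the vectors kept so far. This keeps at most $(x+1)^r$ vectors.

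For fixed $b$, the expression $\prod_i\prod_{\xi\in X_i}(a_i+b_i-\xi)$ is linear in $\phi(a)$, and it is nonzero exactly when $a\sim b$. Each $\phi(a)$ is a linear combination of kept vectors of weight at least $W(a)$. If $a\sim b$, the expression must be nonzero for one of them. ∎

## 4 Half-Induced Matchings

An *induced matching* of size $N$ for $(X_1,\dots,X_r)$ consists of vectors $a^\sigma,b^\sigma\in\mathbb N^r$, for $\sigma\in[N]$, such that $a^\sigma\sim b^\tau$ if and only if $\sigma=\tau$. No proper subset of $\{a^1,\dots,a^N\}$ represents this set, so $\operatorname{rep}(X_1,\dots,X_r)\ge N$. Concatenating two tuples of sets multiplies the sizes of their induced matchings.

The main result of this section is the following construction. Note that the bound on $h(Y)$ does not depend on $t$.

**Lemma 4.1.** Let $q$ be a prime, and let $s,t\ge1$ be integers with $Q:=q^s\ge5^8$. Set
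$$D=\lceil2q\ln Q\rceil,\qquad g=\Big\lfloor\frac{t\log Q}{16}\Big\rfloor.$$
There are finite sets $X$ and $Y$ with the following properties.

1. $h(X)\le s+6$, and $X$ is a Sidon set if $s=1$.
2. $h(Y)\le2D+3$.
3. The tuple of $t$ copies of $X$ and one copy of $Y$ has an induced matching of size $2^g$.

The sets and the matching use only numbers bounded by $(2^gQ)^{O(1)}$. They can be computed deterministically in time $(2^gQ)^{O(D)}$.

We will use the following choice twice. For $\ell\ge4$ and $s=\lceil\ell/12\rceil$,
$$s\le\ell/4\qquad\text{and}\qquad h(X)\le3\ell/4.\tag{1}$$
Indeed, if $\ell\le12$, then $s=1$ and $h(X)\le3$. If $\ell\ge13$, both bounds follow from $s\le\ell/12+1$.

*Proof of Theorem 1.3.* All values $b_i$ that exceed every element of $X_i$ behave alike. The upper bound therefore follows from Lemma 2.2 with $n$ sufficiently large.

For the lower bound, first let $k\ge k_0$, where $k_0$ is a sufficiently large absolute constant. Apply Lemma 4.1 with $s=\lceil\ell/12\rceil$, $t=k-1$, and a prime $q\in[\sqrt k/2,\sqrt k]$. Then
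$$h(Y)\le4qs\ln q+5\le\ell\sqrt k\ln k+5\le\ell k/4.$$
By (1), the values of $h$ sum to at most $\ell k$. The induced matching has size $2^g$ with $g=\Omega(\ell k\log k)$, as required.

If $k<k_0$ and $\ell\ge190$, take $q=2$, $s=\lfloor\ell/10\rfloor$, and $t=k-1$. Then $Q\ge2^{19}>5^8$ and $D\le3s$. Both sets have $h\le\ell$, and $g=\Omega(\ell k)$. This suffices because $k$ is bounded.

Only finitely many pairs $(k,\ell)$ remain. For these, take $X_i=\{1\}$, which has an induced matching of size two, and decrease $c$ if necessary. ∎

### 4.1 Replacing Relations by Sets

It is convenient to start with arbitrary relations. We view $Z\subseteq\mathcal R\times\mathcal C$ as the set of *forbidden* pairs of a row and a column. Let $h(Z)$ be the largest $m$ for which there are rows $r_1,\dots,r_m$ and columns $c_1,\dots,c_m$ with $(r_i,c_i)\notin Z$ for all $i$ and $(r_i,c_j)\in Z$ for all $i<j$. A *$D\times D$ rectangle* is the product of a set of $D$ rows and a set of $D$ columns.

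**Lemma 4.2.** Let $Z\subseteq\mathcal R\times\mathcal C$ with $\mathcal R,\mathcal C\subseteq[\nu]$. One can compute in polynomial time integers $u_r,v_c$ between $4$ and $O(\nu^6)$ such that $X=\{u_r+v_c:(r,c)\in Z\}$ has the following properties.

1. $u_r+v_c\in X$ if and only if $(r,c)\in Z$.
2. If $Z$ contains no $2\times2$ rectangle, then $X$ is a Sidon set.
3. $h(X)\le h(Z)+4$.

*Proof.* Set
$$u_i=(2\nu+1)i^2+i,\qquad K=2u_\nu+1,\qquad v_i=Ku_i.$$
The sum $u_i+u_j$ determines $i+j$ and $i^2+j^2$, and hence the multiset $\{i,j\}$. It is also smaller than $K$. Therefore $u_r+v_c$ determines $(r,c)$, which proves (1). In addition,
$$(u_r+v_c)+(u_{r'}+v_{c'})\quad\text{determines the multisets }\{r,r'\}\text{ and }\{c,c'\}.\tag{2}$$
A second way to write this sum with two elements of $X$ must use $(r,c')$ and $(r',c)$, with $r\ne r'$ and $c\ne c'$. This gives a $2\times2$ rectangle and proves the second property.

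For the third property, take a half-induced matching $a_1,\dots,a_m,b_1,\dots,b_m$ for $X$ with $m\ge5$. For $i<j$, write
$$a_i+b_j=u_{r(i,j)}+v_{c(i,j)}.$$
A *square* is a pair of two-element sets $(\{i,i'\},\{j,j'\})$ with $i,i'<j,j'$. Apply (2) to the identity
$$(a_i+b_j)+(a_{i'}+b_{j'})=(a_i+b_{j'})+(a_{i'}+b_j).$$
It shows that, on this square, each of the functions $r$ and $c$ depends on only one of its two arguments. They cannot both ignore the same argument, because $a_i\ne a_{i'}$ and $b_j\ne b_{j'}$. Hence every square has one of two types.

- *Type I:* $r$ depends only on the first argument and $c$ only on the second. Then $|a_i-a_{i'}|<K\le|b_j-b_{j'}|$.
- *Type II:* $r$ depends only on the second argument and $c$ only on the first. Then $|b_j-b_{j'}|<K\le|a_i-a_{i'}|$.

The type is thus determined by $\{i,i'\}$ alone, and also by $\{j,j'\}$ alone. The square has the same type as $(\{i,i'\},\{m-1,m\})$, which has the same type as $(\{1,2\},\{m-1,m\})$. So all squares have the same type. Exchanging the two sequences and reversing their order switches the type, so we may assume Type I.

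Let $3\le i,j\le m-2$. The square $(\{1,i\},\{m-1,m\})$ gives $a_i-a_1=u_{r(i,m)}-u_{r(1,m)}$. The square $(\{1,2\},\{j,m\})$ gives $r(1,j)=r(1,m)$. Consequently,
$$a_i+b_j=(a_i-a_1)+(a_1+b_j)=u_{r(i,m)}+v_{c(1,j)}.$$
By the first property, the rows $r(i,m)$ and the columns $c(1,i)$, for $3\le i\le m-2$, show that $h(Z)\ge m-4$. ∎

### 4.2 Construction of the Induced Matching

Let $\mu$ be the uniform distribution on a nonempty subset of $(\mathcal R\times\mathcal C)\setminus Z$. Draw $D$ rows from the first marginal of $\mu$ and $D$ columns from the second marginal, all independently. Let $\pi$ be the probability that none of the resulting $D^2$ pairs lies in $Z$.

**Lemma 4.3.** Suppose that $N^{2D}\pi^t\le1$. There are pairs $(r_i^\sigma,c_i^\sigma)\notin Z$, for $\sigma\in[N]$ and $i\in[t]$, such that the *residual relation*
$$Z'=\{(\sigma,\tau)\in[N]^2:\ \sigma\ne\tau\text{ and }(r_i^\sigma,c_i^\tau)\notin Z\text{ for all }i\in[t]\}$$
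satisfies $h(Z')\le2D-1$. They can be found deterministically in time $(N|\mathcal R||\mathcal C|)^{O(D)}t^{O(1)}$.

*Proof.* Draw all $Nt$ pairs independently from $\mu$. A rectangle $A\times B\subseteq Z'$ has disjoint sides, because $Z'$ contains no pair $(\sigma,\sigma)$.

For disjoint sets $A$ and $B$ of size $D$, the rows drawn for $A$ are independent of the columns drawn for $B$. Thus $A\times B\subseteq Z'$ has probability $\pi^t$. There are fewer than $N^{2D}$ choices of $(A,B)$, so the expected number of $D\times D$ rectangles in $Z'$ is less than one.

Choose an outcome with no such rectangle. Then $h(Z')<2D$, since the first $D$ rows and the last $D$ columns of a half-induced matching of size $2D$ would form one.

To find the outcome, fix the pairs one at a time by the method of conditional expectations. For each $(A,B)$, the conditional probability is a product over the $t$ coordinates. Each factor is computed by enumerating at most $(|\mathcal R||\mathcal C|)^{2D}$ possibilities. ∎

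We apply this lemma to points and hyperplanes. Let $\mathcal R=\mathcal C=\mathbb F_q^s\times\mathbb F_q$, and define
$$Z_{q,s}=\{((x,y),(w,z)):\ y=\langle w,x\rangle+z\}.$$
Let $\mu$ be uniform on the complement of $Z_{q,s}$. Every row and every column occurs in exactly $Q=q^s$ pairs of $Z_{q,s}$, so both marginals of $\mu$ are uniform.

The estimate for $\pi$ below follows the counting argument of Kleitman and Winston [10] and of Alon and Rödl [1].

**Lemma 4.4.** We have $h(Z_{q,s})\le s+2$, and $Z_{q,1}$ contains no $2\times2$ rectangle. If $Q\ge5^8$ and $D\ge2q\ln Q$, then $\pi\le Q^{-D/8}$.

*Proof.* The matrix with entries $y-\langle w,x\rangle-z$ has rank at most $s+2$ over $\mathbb F_q$. A half-induced matching gives a nonsingular triangular submatrix, which proves the first claim. The second claim holds because two distinct points lie on at most one line.

Say that a column *hits* a row if their pair lies in $Z_{q,s}$. A uniformly random column hits a given row with probability $1/q$. It hits two given distinct rows with probability $1/q^2$ or $0$. For a nonempty set $U$ of rows, the number of hit rows therefore has mean $|U|/q$ and variance at most $|U|/q$. Chebyshev's inequality gives
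$$\Pr\Big[\text{fewer than }\tfrac{|U|}{2q}\text{ rows of }U\text{ are hit}\Big]\le\frac{4q}{|U|}.\tag{3}$$

Reveal the $D$ columns one at a time. Let $U_j$ be the set of rows that are not hit by the first $j$ columns, so $|U_0|=qQ$. Call step $j$ *bad* if $|U_{j-1}|>q\sqrt Q$ and column $j$ hits less than a $1/(2q)$ fraction of $U_{j-1}$. By (3), each step is bad with probability at most $4/\sqrt Q$, whatever happened before.

Suppose that $|U_D|>q\sqrt Q$. Then every step that is not bad shrinks the set by a factor of at least $e^{1/(2q)}$. There are fewer than $q\ln Q\le D/2$ such steps, so at least $D/2$ steps are bad. This has probability at most
$$2^D\big(4/\sqrt Q\big)^{D/2}=\big(4Q^{-1/4}\big)^D.$$
If instead $|U_D|\le q\sqrt Q$, then all $D$ random rows lie in $U_D$ with probability at most $Q^{-D/2}$. Altogether,
$$\pi\le\big(4Q^{-1/4}\big)^D+Q^{-D/2}\le\big(5Q^{-1/4}\big)^D\le Q^{-D/8}.\qquad∎$$

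*Proof of Lemma 4.1.* Set $N=2^g\le Q^{t/16}$. By Lemma 4.4, we have $N^{2D}\pi^t\le1$. Lemma 4.3 gives pairs $(r_i^\sigma,c_i^\sigma)$ and a residual relation $Z'$.

Apply Lemma 4.2 to $Z_{q,s}$ to get $X$ and numbers $u_r,v_c$. Apply it to $Z'$ to get $Y$ and numbers $u'_\sigma,v'_\tau$. The claims about $h(X)$, $h(Y)$, the Sidon property, the sizes of the numbers, and the running time follow from the three lemmas. Define
$$a^\sigma=(u_{r_1^\sigma},\dots,u_{r_t^\sigma},u'_\sigma),\qquad b^\tau=(v_{c_1^\tau},\dots,v_{c_t^\tau},v'_\tau).$$
If $\sigma=\tau$, no coordinate gives a forbidden sum. If $\sigma\ne\tau$ and none of the first $t$ coordinates gives a sum in $X$, then $(\sigma,\tau)\in Z'$. In that case the last coordinate gives a sum in $Y$. ∎

### 4.3 Using a Single Set

**Lemma 4.5.** For every $s\ge19$, there is a finite set $X$ with $X\cap[0,5]=\{0,2,3\}$ and $h(X)\le26s$ such that $(X,X)$ has an induced matching of size $2^{\lfloor s/16\rfloor}$.

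*Proof.* Use the construction above with $q=2$ and $t=1$, so that $D\le3s$. Let $Z^*$ be the union of $Z_{2,s}$ and $Z'$, placed on disjoint sets of rows and columns.

Consider a half-induced matching of size $m\ge3$ for $Z^*$. Its first row forms a forbidden pair with all later columns, and its last column forms one with all earlier rows. Thus the rows and columns with indices $2,\dots,m-1$ all belong to the same part. Hence
$$h(Z^*)\le\max\{s+2,\,2D-1\}+2\le6s+1.$$
Lemma 4.2 turns $Z^*$ into a set $X_0$ with $h(X_0)\le6s+5$. As in the previous proof, $(X_0,X_0)$ has the required induced matching.

Set $X=X_0\cup\{0,2,3\}$. All sums $u_r+v_c$ are at least $8$, so the induced matching is preserved and $X\cap[0,5]=\{0,2,3\}$.

Given a half-induced matching for $X$, join indices $i<j$ if $a_i+b_j\in\{0,2,3\}$. Each index has at most three later neighbors, so this graph is $4$-colorable. Every color class is a half-induced matching for $X_0$. Therefore $h(X)\le4(6s+5)\le26s$. ∎

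## 5 Lower Bounds for the Decision Version

An induced matching of size $2^g$ lets a group of vertices carry $g$ bits through a path decomposition, as in the reductions of [14, 9]. We first reduce 3-SAT to an intermediate problem with arbitrary relations. We then replace the relations by graphs.

**Definition 5.1 (Program).** A *$g$-bit program* is a sequence of gates connected by wires. Each wire is written by one gate and read by exactly one later gate. A gate reads at most three wires and writes at most three wires. It has a nonempty list of allowed assignments of values from $\{0,1\}^g$ to these wires.

The program is *satisfiable* if some assignment to all wires is allowed by every gate. A wire is *live* at its writer, at its reader, and at all gates between them. The *width* is the largest number of wires that are live at one gate.

**Lemma 5.2.** Let $g\ge1$, let $\varphi$ be a 3-CNF formula given with a path decomposition of width $p$, and set $m=\lceil(p+1)/g\rceil$. In time $2^{O(g)}|\varphi|^{O(1)}$, one can construct a $g$-bit program of width between $m$ and $m+3$ that is satisfiable if and only if $\varphi$ is.

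**Lemma 5.3.** Suppose we are given a $g$-bit program, an induced matching of size $2^g$ for $(X_1,\dots,X_r)$ with entries at most $M$, and a finite set $F$ with $F\cap[0,5]=\{0,2,3\}$. In time polynomial in $M$ and the input size, one can construct an equivalent AntiFactor instance and a path decomposition with the following properties.

- Each wire corresponds to a *block* of $r$ vertices with the sets $X_1,\dots,X_r$. All other vertices have the set $F$.
- Each bag consists of the blocks of the wires that are live at some gate, together with at most three other vertices. Every gate has such a bag.

We first derive the lower bounds from these lemmas.

*Proof of Theorem 1.5.* Fix $\ell\ge4$ and set $s=\lceil\ell/12\rceil$. Let $\varphi$ be given with a path decomposition of width $p$. We may assume that $p$ is large. Choose a prime $q\in[p^{1/4},2p^{1/4}]$ and set $t=q^2$. In Lemma 4.1, this gives
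$$g=\Theta(\sqrt p\log p),\qquad D=O(p^{1/4}\log p).$$
The sets and the matching are computed in time $2^{O(p^{3/4}\log^2p)}$. Apply Lemmas 5.2 and 5.3 with the Sidon set $F=\{0,2,3\}$. The whole reduction takes time $2^{o(p)}|\varphi|^{O(1)}$, which also bounds the size of its output.

The largest bag size $k$ lies between $m(t+1)$ and $(m+3)(t+1)+3$. Since $m=(1+o(1))p/g$ tends to infinity,
$$k=(1+o(1))\frac{pt}{g}=(64+o(1))\frac{p}{s\log p}.$$
A bag contains at most $m+3=O(\sqrt k)$ vertices with set $Y$. Together they contribute $O(mD)=O(p^{3/4})=o(k)$ to $H$. By (1), every other vertex contributes at most $3\ell/4$. Hence $H\le\ell k$. For $\ell=4$, all these other vertices have Sidon sets.

Finally, $\ell\le12s$ and $k\le p$ give
$$\ell k\log k\le(768+o(1))\,p.$$
An algorithm as in the first statement would therefore solve 3-SAT in time $2^{o(p)}|\varphi|^{O(1)}$. An algorithm as in the second statement would solve it in time $2^{(0.96+o(1))p}|\varphi|^{O(1)}$. ∎

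*Proof of Theorem 1.6.* We may assume that $f$ is nondecreasing. Take $s=1$ and a prime $q\ge5^8$ with $q^{1/16}\ge2f(3)^2$. This fixes $D$. Now choose $t\ge2$ such that $2^{t-1}\ge f(2D+3)^2$, and apply Lemma 4.1. The product
$$P=f(h(X))^t\,f(h(Y))$$
satisfies
$$P^2\le2^{t-1}f(3)^{2t}\le q^{t/16}/2\le2^g.$$
Thus $\operatorname{rep}(X,\dots,X,Y)\ge2^g>P$.

For the second claim, apply Lemmas 5.2 and 5.3 to this fixed matching, with $F=\{0,2,3\}$. The reduction takes polynomial time. For every bag, the product of the values $f(h(X_v))$ is at most $P^{m+3}f(3)^3=O(2^{p/2})$. The assumed algorithm would refute pw-SETH. ∎

*Proof of Theorem 1.7.* Take $X$ from Lemma 4.5 with $s=\lfloor\ell/26\rfloor$. For large $\ell$, we have $g=\lfloor s/16\rfloor\ge\ell/500$. Concatenating $\lfloor k/2\rfloor$ copies of the induced matching gives
$$\operatorname{rep}(X,\dots,X)\ge2^{g\lfloor k/2\rfloor}\ge2^{gk/3}\ge2^{\ell k/2000}.$$
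If $k$ is odd, the last coordinate uses a fixed compatible pair.

Now apply Lemmas 5.2 and 5.3 with $r=2$ and $F=X$. This gives an instance of $X$-AntiFactor with $k\le2p/g+O(1)$. The assumed algorithm would solve 3-SAT in time $2^{p/2}|\varphi|^{O(1)}$. ∎

### 5.1 High-Level Construction

*Proof of Lemma 5.2.* We may assume that $\varphi$ has no empty clause and that the path decomposition is nice. Use $m$ registers with $g$ bit positions each. When a variable is introduced, assign it a free position, and release this position when the variable is forgotten. A free position always exists because $mg\ge p+1$.

Each register is represented by a succession of wires. Start with one gate per register that writes an arbitrary value. Then traverse the decomposition and add the following gates.

- When a variable is introduced, a gate reads its register and writes it again. It may change only the position of this variable.
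- For each clause, choose a bag that contains its variables. At this bag, a gate reads their at most three registers and writes them back unchanged. It allows only values that satisfy the clause.

End with one gate per register that reads an arbitrary value.

The bit of a variable stays constant while the variable is in the bag, and it can be chosen freely when the variable is introduced. Hence the program is satisfiable exactly when $\varphi$ is. Each list has at most $2^{3g}$ entries, and the width is between $m$ and $m+3$. ∎

### 5.2 Replacing the Relations

*Proof of Lemma 5.3.* Index the induced matching by $\sigma\in\{0,1\}^g$, and create a block for each wire. We use three kinds of vertices with set $F$. Note that a pendant vertex with set $F$ forces its edge into every solution.

- A *choice vertex* has at most three edges. Exactly one of them must be selected.
- A *copy vertex* has one pendant neighbor and three other edges. Its degree in a solution must be $1$ or $4$, so either none or all of the other edges are selected.
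- An *end vertex* has four pendant neighbors and one other edge. Degrees $4$ and $5$ are both allowed, so this edge is unconstrained.

**Construction of the Gadgets.** Consider a gate with $J$ allowed assignments. Create a path of choice vertices
$$z_1,z'_1,z_2,\dots,z'_{J-1},z_J,$$
and give each $z_j$ one further edge $e_j$. In a solution, the $J-1$ vertices $z'_j$ are matched to $J-1$ distinct vertices $z_j$. Thus exactly one edge $e_j$ is selected. Every choice of $j$ is possible.

For the $j$th assignment, form a list of block vertices as follows.

- If the assignment gives value $\sigma$ to a wire written by the gate, list the $i$th vertex of its block $a_i^\sigma$ times, for each $i$.
- If it gives value $\tau$ to a wire read by the gate, list the $i$th vertex of its block $b_i^\tau$ times, for each $i$.

Let $e_j$ be the first edge of a path that passes through one new copy vertex for each item of this list and finishes at a new end vertex. Connect each copy vertex to the block vertex of its item. If $e_j$ is selected, all these connecting edges are selected. Otherwise none of them is. The resulting graph is simple and has polynomial size.

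**Correctness.** Satisfying all vertices outside the blocks amounts to choosing one allowed assignment at each gate. Suppose that the writer of a wire chooses $\sigma$ and its reader chooses $\tau$. Then the degree vector of its block is $a^\sigma+b^\tau$. This vector is allowed if and only if $\sigma=\tau$. Hence the instance has a solution exactly when the program is satisfiable.

**Pathwidth.** Process the gates in order, and keep the blocks of all live wires in the bag. Within a gate, traverse the path of choice vertices. At $z_j$, keep $z_j$ in the bag while traversing the path that starts with $e_j$. Each bag then needs at most two further vertices: two consecutive vertices of this path, or one of its vertices and a pendant neighbor. ∎

## 6 Lower Bound for the Rank Method

We apply Lemma 4.3 to a relation of small rank. The residual relation must then have large rank, because an entrywise product of the two is diagonal. This last step is the standard inequality between the minimum ranks of a graph and its complement (see [7]). The rank-two matrix below is the one known from the Sperner capacity of the cyclic triangle [6].

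*Proof of Theorem 1.8.* Let $\mathcal R=\mathcal C=\mathbb Z_3$ and $Z=\{(r,r+2):r\in\mathbb Z_3\}$. Let $\mu$ be uniform on the pairs $(r,r)$, and set $D=90$.

If $D$ rows and $D$ columns contain no forbidden pair, then all the rows are equal or all the columns are equal. Once the common value is fixed, each element on the other side has two possible values. Hence $\pi\le6(2/9)^{90}$. For $N=\lfloor2.1^t\rfloor$, we get
$$N^{2D}\pi^t\le\big(6\cdot0.98^{90}\big)^t<1.$$
Lemma 4.3 gives pairs $(r_i^\sigma,c_i^\sigma)$ and a residual relation $Z'$ with $h(Z')\le179$. Lemma 4.2 turns $Z'$ into a set $X$, with numbers $u_\sigma,v_\tau$, such that $h(X)\le183$ and $|X|\le N^2\le4.41^t$.

Fix a field. Let $A$ be the $3\times3$ matrix with $A[r,r]=1$, $A[r,r+1]=-1$, and $A[r,r+2]=0$. Its rows sum to zero, so it has rank at most two. Rank is submultiplicative under entrywise products. Therefore the $N\times N$ matrix
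$$P[\sigma,\tau]=\prod_{i=1}^tA[r_i^\sigma,c_i^\tau]$$
has rank at most $2^t$. Its nonzero entries are exactly the diagonal entries and the pairs in $Z'$.

Let $M$ be any matrix whose nonzero entries are the compatible pairs for $k$ copies of $X$. Let $M'$ be its submatrix with rows $(u_{\sigma_1},\dots,u_{\sigma_k})$ and columns $(v_{\tau_1},\dots,v_{\tau_k})$. An entry of $M'$ is nonzero exactly when no pair $(\sigma_j,\tau_j)$ lies in $Z'$.

The entrywise product of $M'$ and the Kronecker power $P^{\otimes k}$ is thus a nonsingular diagonal matrix of order $N^k$. For large $t$, it follows that
$$\operatorname{rank}M\ \ge\ (N/2^t)^k\ \ge\ (1.05^t/2)^k\ \ge\ |X|^{0.03k},$$
where the last step uses $4.41^{0.03}<1.05$.

Finally, the rational matrix with entries $\prod_{\xi\in X}(a+b-\xi)$ has rank at most $|X|+1$. The case $k=1$ gives $|X|+1\ge1.05^t/2$, so the sets become arbitrarily large. ∎

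## References

[1] N. Alon and V. Rödl. Sharp bounds for some multicolor Ramsey numbers. *Combinatorica* 25, 2005.

[2] M. Arenas, L. A. Croquevielle, R. Jayaram, and C. Riveros. #NFA admits an FPRAS: Efficient enumeration, counting, and uniform generation for logspace classes. *J. ACM* 68, 2021.

[3] A. A. Benczúr and D. R. Karger. Approximating $s$-$t$ minimum cuts in $\tilde O(n^2)$ time. STOC 1996.

[4] J. Brakensiek and V. Guruswami. Redundancy is all you need. STOC 2025.

[5] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[6] A. R. Calderbank, P. Frankl, R. L. Graham, W.-C. W. Li, and L. A. Shepp. The Sperner capacity of linear and nonlinear codes for the cyclic triangle. *J. Algebraic Combin.* 2, 1993.

[7] E. Lubetzky and U. Stav. Nonlinear index coding outperforming the linear optimum. *IEEE Trans. Inform. Theory* 55, 2009.

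[8] F. V. Fomin, D. Lokshtanov, F. Panolan, and S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *J. ACM* 63, 2016.

[9] C. Groenland, I. Mannens, J. Nederlof, M. Piecyk, and P. Rzążewski. Towards tight bounds for the graph homomorphism problem parameterized by cutwidth via asymptotic rank parameters. arXiv:2312.03859. Conference version in ICALP 2024.

[10] D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. *Discrete Math.* 41, 1982.

[11] M. Lampis. The primal pathwidth SETH. SODA 2025.

[12] M. Lampis and M. Vasilakis. The primal pathwidth ETH. arXiv:2612.30809, 2026.

[13] M. Langberg and L. J. Schulman. Universal $\varepsilon$-approximators for integrals. SODA 2010.

[14] D. Marx, G. S. Sankar, and P. Schepper. Anti-Factor is FPT parameterized by treewidth and list size (but counting is hard). IPEC 2022. Full version: arXiv:2110.09369.

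[15] B. Monien. How to find long paths efficiently. *Annals of Discrete Mathematics* 25, 1985.
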